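# When is nonparametric functional regression universally consistent? A small-ball criterion for Gaussian covariates in any Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $\mathbb R^d$, kernel and nearest-neighbour regression are consistent for every regression function. We determine when this remains true for a Gaussian covariate $X$ in an arbitrary separable Banach space. Let $F(h)=\mathbb P(\|X\|\le h)$. The functional Nadaraya–Watson estimator is universally consistent if and only if $F(h)^2/(F(h/2)F(2h))$ stays bounded as $h\to0$. The same condition characterises Lebesgue differentiation in $L^1$. When $\log(1/F(h))$ grows at most polynomially in $1/h$, it also characterises the density theorem in measure and the consistency of nearest neighbours for bounded responses. The condition fails for Brownian motion and the other standard non-smooth processes. For these we construct a noiseless binary response on which both estimators fail, however their shrinking neighbourhoods are chosen from the data.

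## 1. Introduction

Let $\gamma$ be a centred Gaussian measure on an infinite-dimensional separable Banach space $\mathcal E$. We assume that $\gamma$ has full support; otherwise replace $\mathcal E$ by the support. Let $(X,Y),(X_1,Y_1),\dots$ be i.i.d., with $X\sim\gamma$ and $r(x)=\mathbb E[Y\mid X=x]$. Ferraty, Mas and Vieu [1] study the estimator
$$\hat r_n(x)=\frac{\sum_{i\le n}Y_iK(\|X_i-x\|/h_n)}{\sum_{i\le n}K(\|X_i-x\|/h_n)}\qquad(0/0=0).$$
As in their hypothesis H2, $K$ is supported and nonincreasing on $[0,1]$, with $K(1)>0$. We call $(h_n)$ *admissible* if $h_n\to0$ and $n\gamma(B(X,h_n))\to\infty$ in probability. We write $\tilde r_n(x)$ for the average response of the $k_n$ nearest neighbours of $x$. Put
$$F(h)=\gamma(B(0,h)),\qquad \varphi=-\log F,\qquad \mathcal A_hf(x)=\frac1{\gamma(B(x,h))}\int_{B(x,h)}f\,d\gamma .$$

The theory in [1] assumes that $r$ is continuous and shows that small-ball probabilities govern the error. In $\mathbb R^d$, consistency needs no assumption on $r$ (Stone [2], Devroye and Wagner [3]). We ask which functional covariates keep this basic guarantee.

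### Previous results

In metric spaces, consistency is usually proved by assuming that $r$ satisfies Lebesgue's differentiation theorem, the "Besicovitch condition". Without it both rules can fail (Abraham, Biau and Cadre [4]; Cérou and Guyader [5]). Criteria based on Nagata dimension [6] concern all measures on a space at once and do not cover infinite-dimensional Banach spaces.

For Gaussian measures on *Hilbert* space, with covariance eigenvalues $\lambda_j$, the following is known.

- Preiss [7] constructed a measure for which the density theorem fails. Preiss, Riss and Tišer [8] constructed one for which it fails uniformly.
- Preiss and Tišer [9] proved that $\mathcal A_hf\to f$ in measure for all $f\in L^1$ if $\sup_j\lambda_{j+1}/\lambda_j<1$.
- Tišer [10] proved almost everywhere convergence for $f\in L^p$, $p>1$, if $\lambda_{j+1}\le j^{-\alpha}\lambda_j$ with $\alpha>5/2$.

The recent preprint [11] also treats differentiation of Gaussian measures on Hilbert space. I have not seen its full text, and I claim no priority for the Hilbert case of the differentiation statements below.

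### New results

Consider the *second-order doubling* condition and the *polynomial growth* condition:
$$\limsup_{h\to0}\frac{F(h)^2}{F(h/2)\,F(2h)}<\infty, \tag{SD}$$
$$\varphi(h)=O(h^{-\beta})\quad\text{for some }\beta>0. \tag{PG}$$

**Theorem 1.** *For every $\mathcal E$ and $\gamma$, the following are equivalent.*

(a) *(SD) holds.*

(b) *$\mathcal A_hf\to f$ in $L^1(\gamma)$ as $h\to0$, for every $f\in L^1(\gamma)$.*

(c) *$\mathbb E|\hat r_n(X)-r(X)|^p\to0$ for every $p\ge1$, every $Y\in L^p$ and every admissible $(h_n)$.*

**Theorem 2.** (i) *If (SD) holds, $Y$ is bounded, $k_n\to\infty$ and $k_n/n\to0$, then $\mathbb E|\tilde r_n(X)-r(X)|\to0$.*

(ii) *Suppose that (PG) holds and (SD) fails. For every $\varepsilon>0$ there is a compact set $M$ with $\gamma(M)>1-\varepsilon$ such that, for $Y=1_M(X)$:*

- *$\liminf_{h\to0}\int\mathcal A_h1_M\,d\gamma=0$;*
- *$\liminf_n\mathbb E\,\hat r_n(X)=0$ for some admissible $(h_n)$;*
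- *$\liminf_n\mathbb E\,\tilde r_n(X)=0$ for every nondecreasing $k_n\to\infty$ with $k_n/n\to0$.*

Under (PG), therefore, (SD) is equivalent to the density theorem in measure, and to the consistency of either estimator for all bounded responses.

**Theorem 3.** *Suppose that $\varphi$ lies between constant multiples of a function regularly varying at $0$ with index $-\beta<0$. There is $c>0$ such that, for every $\varepsilon>0$, some compact set $M$ with $\gamma(M)>1-\varepsilon$ satisfies*
$$\frac{\gamma(M\cap B(x,h))}{\gamma(B(x,h))}\le F(h)^c\qquad\text{for $\gamma$-a.e. }x\text{ and all }h<h_0(x).$$
*Let $Y=1_M(X)$, and let $h_n$ and $k_n\ge1$ be any measurable functions of $X$ and the sample such that $h_n\to0$ and $k_n/n\to0$ in probability. Then $\hat r_n(X)\to0$ and $\tilde r_n(X)\to0$ in probability.*

In Theorem 3 the Bayes risk is zero, yet the plug-in classifiers have limiting error above $1-\varepsilon$. Cross-validation or bootstrap selection among local bandwidths cannot repair this. The hypothesis covers the Gaussian "non-smooth processes" of [1, §4.1], including Brownian and fractional Brownian motion in the supremum and $L^p$ norms [12].

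Condition (SD) forces $\varphi(h)=O(\log^2(1/h))$, but it does occur in infinite dimensions. For $X=(2^{-j}g_j)_{j\ge1}\in c_0$ with independent standard normal $g_j$, the ratio in (SD) equals $\mathbb P(|g_1|\le2h)/\mathbb P(|g_1|\le h)$, which tends to $2$.

To my knowledge, no such criterion was known for general norms, Wiener measure on $C[0,1]$ was undecided, and the Gaussian designs for which nearest neighbours are consistent had not been characterised. I do not settle whether (PG) can be removed from Theorem 2(ii), or whether (SD) gives almost everywhere differentiation.

**Idea of the proof.** Draw $X'$ from $\gamma$ conditioned on $B(X,h)$. Along some directions $X'$ nearly copies $X$, and along others it is nearly independent of $X$. Along the intermediate directions its variance is too small. If there are many of these, the neighbours of typical points lie in a set of tiny measure. We relate the number of intermediate directions to the second differences of $t\mapsto\varphi(e^{-t})$.

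## 2. Tools

The letters $c,C$ denote positive constants, which are absolute in Sections 2 and 3. We use the inequalities of Anderson and Prékopa and the Gaussian logarithmic Sobolev inequality.

A law on $\mathbb R^d$ is *strongly log-concave* if it has a log-concave density with respect to the standard Gaussian measure. Such a law satisfies $\operatorname{Var}f\le\mathbb E|\nabla f|^2$, and $\mathbb P(f-\mathbb Ef\ge s)\le e^{-s^2/2}$ for 1-Lipschitz $f$.

We also use three published theorems.

**(T1)** The B-theorem [13]. If $\gamma$ is standard Gaussian on $\mathbb R^d$ and $\Omega$ is a symmetric convex body, then $(t_i)\mapsto\gamma(\operatorname{diag}(e^{t_i})\Omega)$ is log-concave.

**(T2)** The functional Bourgain–Milman inequality [14]. If $V$ is even and convex on $\mathbb R^k$, with $0<\int e^{-V}<\infty$ and Legendre transform $V^*$, then $\int e^{-V}\int e^{-V^*}\ge c^k$.

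**(T3)** The slicing theorem [15]. An even log-concave probability density on $\mathbb R^k$ with covariance $\Sigma$ is at most $C^k(\det\Sigma)^{-1/2}$.

## 3. Dimension-free estimates

### 3.1 Notation

In this section $\gamma$ is the standard Gaussian measure on $\mathbb R^d$, $G\sim\gamma$, and $\Omega$ is a symmetric convex body. Put $\Omega_t=e^{-t}\Omega$, let $Z_t\sim\gamma(\cdot\mid\Omega_t)$, and define
$$\psi(t)=-\log\gamma(\Omega_t),\quad N(t)=\psi(t+1)-\psi(t),\quad \Lambda(t)=1+N(t+10)-N(t-10). \tag{1}$$
By (T1), $\psi$ is convex. Thus $N(t-1)\le\psi'(t)\le N(t)$, and $\psi'$ varies by at most $\Lambda(t)$ on $[t-9,t+10]$. Set
$$u_t(x)=-\log\gamma(x+\Omega_t),\qquad q_t=u_t-\psi(t),\qquad m_t=\nabla q_t,$$
$$v_t(x)=\tfrac12|x|^2-q_t(x)=\log\mathbb Ee^{\langle x,Z_t\rangle}.$$
We omit $t$ when it is fixed. Both $q$ and $v$ are smooth, even and convex, and vanish at $0$. Their Hessians therefore lie between $0$ and $I$, which gives
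$$|\nabla q|^2\le2q,\qquad|\nabla v|^2\le2v,\qquad\langle m(x),x-m(x)\rangle\ge0. \tag{2}$$

Define
$$A_t=\mathbb E\nabla^2q_t(G)=\mathbb E\,m_t(G)G^{\mathsf T},\qquad A_t^\circ=\nabla^2q_t(0)=I-\operatorname{Cov}Z_t .$$
Differentiation gives $\psi'=\operatorname{tr}A^\circ$ and $\psi''=2\mathbb E|Z|^2-\operatorname{Var}|Z|^2$. If $a_i\in[0,1]$ are the eigenvalues of $A_t$ and $0<\eta<1/2$, put
$$\tau_t=\sum_i\min(a_i,1-a_i),\qquad D_t=\#\{i:a_i>\tfrac12\},\qquad H_\eta(t)=\#\{i:\eta\le a_i\le1-\eta\}.$$
Define $\tau_t^\circ$ and $D_t^\circ$ in the same way from $A_t^\circ$.

Throughout, $P$ is an orthogonal projection and $Q=I-P$. We have $\tau\le\operatorname{tr}P(I-A)+\operatorname{tr}QA$, with equality when $P$ is the spectral projection $1_{\{A>1/2\}}$. The same holds for $\tau^\circ$ and $A^\circ$. Given $P$, let
$$\Theta(a,b)=-\log\gamma(e^{-aP-bQ}\Omega)-a\operatorname{tr}P .$$
This function is convex by (T1) and nondecreasing in $b$ by Anderson's inequality. Changing variables to an integral over $\Omega$ shows that it is nonincreasing in $a$. Direct computation gives
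$$\begin{aligned}\nabla\Theta(s,s)&=\big(-\operatorname{tr}P(I-A_s^\circ),\ \operatorname{tr}QA^\circ_s\big),\\ -\log\mathbb Ee^{-q_s(\lambda QG)}&=\Theta\big(s,s+\tfrac12\log(1+\lambda^2)\big)-\Theta(s,s).\end{aligned} \tag{3}$$

### 3.2 Splitting the space

**Lemma 1.** *For $f\in\{q,v\}$, any projection $P$ and any $\lambda>0$,*
$$\mathbb Ef(\lambda PG)\le-(1+\lambda^2)\log\mathbb Ee^{-f(\lambda PG)}.$$

*Proof.* This is Herbst's argument. The function $g=f(\lambda P\,\cdot)$ satisfies $|\nabla g|^2\le2\lambda^2g$. Put $\ell(s)=-\log\mathbb Ee^{-sg(G)}$. The logarithmic Sobolev inequality gives $\ell-s\ell'\le\lambda^2s^2\ell'$. Hence $(s^{-1}+\lambda^2)\ell(s)$ is nondecreasing. Compare $s\to0$ with $s=1$. ∎

Take the identity projection and $\lambda=1,2$. Using (3) and $\langle m(x),x\rangle\le q(2x)$, we obtain
$$\mathbb Eu_t(G)\le2\psi(t+1),\qquad\operatorname{tr}A_t\le5N(t). \tag{4}$$

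The next lemma is a quantitative B-theorem, proved by the $L^2$ method of [13]. See [16] for related stability results.

**Lemma 2.** *If $Z$ is symmetric and strongly log-concave, with covariance eigenvalues $c_i$, then $\operatorname{Var}|Z|^2\le\frac12\sum(3c_i+c_i^2)$. In particular, $\psi''\ge\tau^\circ/4$.*

*Proof.* By approximation, assume that $Z$ has a smooth density $e^{-V}$ with $\nabla^2V\ge I$. Choose coordinates that diagonalise the covariance, and let $L=\Delta-\nabla V\cdot\nabla$. The functions $Lg$, $g\in C_c^\infty$, are dense among the centred functions in $L^2$ [13]. The Bochner formula and the Poincaré inequality give
$$\mathbb E(Lg)^2\ge\mathbb E\|\nabla^2g\|_{HS}^2+\mathbb E|\nabla g|^2\ge2\mathbb E|\nabla g|^2-|\mathbb E\nabla g|^2 .$$
If $-Lg_j\to z_i$, then $\mathbb E\nabla g_j=-\mathbb E[Z\,Lg_j]\to c_ie_i$. So $\limsup_j2\mathbb E|\nabla g_j|^2\le c_i+c_i^2$. Integration by parts now yields
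$$(\mathbb EZ_if)^2\le\tfrac12(c_i+c_i^2)\,\mathbb E|\nabla f|^2\qquad(f\in C_c^\infty).$$
We also have $(\mathbb EZ_if)^2\le c_i\mathbb Ef^2$. Together these give
$$4\mathbb EZ_if\le\tfrac12(3c_i+c_i^2)+\mathbb Ef^2+\mathbb E|\nabla f|^2 .$$
Take $f=\partial_ig$ and sum over $i$:
$$-2\mathbb E[|Z|^2Lg]\le\tfrac12\sum(3c_i+c_i^2)+\mathbb E(Lg)^2 .$$
Letting $-Lg\to|z|^2-\mathbb E|Z|^2$ proves the variance bound. It follows that $\psi''\ge\frac12\sum c_i(1-c_i)\ge\tau^\circ/4$. ∎

**Lemma 3.** *If $\mathbb E|PZ|^2\le b$ and $b\ge1$, then $\mathbb Ev(4PG)\le Cb$.*

*Proof.* Let $\Gamma$ be a $k\times d$ standard Gaussian matrix and $G_k$ a standard Gaussian vector in $\mathbb R^k$, all variables being independent. Given $\Gamma$, the vector $\xi=\Gamma PZ+\sqrt b\,G_k$ has an even log-concave density $f=f(0)e^{-V}$. Its log-Laplace transform is $\ell(y)=v(P\Gamma^{\mathsf T}y)+b|y|^2/2$.

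The inequalities $2\langle y,z\rangle\le V(z)+V^*(2y)$, $V(z/2)\le V(z)/2$ and $V^*\ge0$ give $\ell(y)\le k\log2+V^*(2y)$. By (T2),
$$\int e^{-\ell}\ge c^kf(0)\ge c^k\big(\mathbb E[|\xi|^2\mid\Gamma]/k\big)^{-k/2}.$$
The last step holds, with a smaller $c$, because half the mass of $f$ lies in the ball of squared radius $2\mathbb E[|\xi|^2\mid\Gamma]$.

Average over $\Gamma$, using Jensen's inequality and $\mathbb E|\xi|^2\le2kb$. This gives
$$\mathbb E\exp\big(-v(b^{-1/2}|G_k|\,PG)\big)\ge c_0^k$$
with $c_0$ absolute. Choose $c_1$ so that $\mathbb P(|G_k|^2\le c_1k)\le c_0^k/2$ for all $k$, and take $k=\lceil16b/c_1\rceil$. Since $v$ increases along rays, $\mathbb Ee^{-v(4PG)}\ge c_0^k/2$. Apply Lemma 1. ∎

Given $P$, write $x_{\alpha\beta}=\alpha Px+\beta Qx$ and
$$R_s(x)=q_s(x)-\tfrac12|Px|^2=\tfrac12|Qx|^2-v_s(x).$$
Since $\nabla R=m-Px$, the convexity of $q$ and $v$ gives
$$\langle m,x-m\rangle+|\nabla R(x)|^2=\langle m,Qx\rangle+\langle x-m,Px\rangle\le R(x_{12})-R(x_{21}). \tag{5}$$

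**Lemma 4.** *For every $t$ there is a projection $P$ such that, for $|s-t|\le1$ and $\alpha,\beta\in\{1,2\}$,*
$$\tau_s+\tau_s^\circ+|\operatorname{tr}P-N(t)|+\mathbb E|R_s(G_{\alpha\beta})|\le C\Lambda(t).$$

*Proof.* Write $\Lambda=\Lambda(t)$. By Lemma 2, some $t_0\in[t,t+1]$ has $\tau^\circ_{t_0}\le4\Lambda$. Rescale $\Omega$ so that $t_0=0$; then $|s|\le2$. Take $P=1_{\{A_0^\circ>1/2\}}$. Both $|\nabla\Theta(0,0)|$ and $|\operatorname{tr}P-\psi'(0)|$ are at most $4\Lambda$. In particular $|\operatorname{tr}P-N(t)|\le C\Lambda$.

By Jensen's inequality and the convexity of $\psi$, respectively,
$$\Theta(-16,0)-\Theta(0,0)\le\tfrac12e^{32}\,\mathbb E|PZ_0|^2\le C\Lambda,$$
$$\Theta(8,8)-\Theta(0,0)\le8(\psi'(8)-\operatorname{tr}P)\le C\Lambda .$$
The same upper bound holds at the midpoint $(-4,4)$, and hence on $[-4,4]^2$ by monotonicity. The tangent plane at the origin supplies a lower bound. So $|\Theta-\Theta(0,0)|\le C\Lambda$ on $[-4,4]^2$, and by convexity $|\nabla\Theta|\le C\Lambda$ on $[-2,2]^2$.

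By (3), $\tau_s^\circ$ and $\mathbb E|PZ_s|^2$ are at most $C\Lambda$. Lemmas 1 and 3, together with (3), then give
$$\mathbb Eq_s(4QG)+\mathbb Ev_s(4PG)\le C\Lambda.$$
For $0\le\alpha,\beta\le4$, conditional Jensen applied to $q_s$ and to $v_s$ gives
$$-\mathbb Ev_s(\alpha PG)\le\mathbb ER_s(G_{\alpha\beta})\le\mathbb Eq_s(\beta QG),$$
so these means are $O(\Lambda)$. At $x=G$, the middle term of (5) has mean $\operatorname{tr}QA_s+\operatorname{tr}P(I-A_s)\ge\tau_s$. Hence $\tau_s\le C\Lambda$.

Finally, for $\alpha,\beta\in\{1,2\}$, the Poincaré inequality, (2) and (5) give
$$\operatorname{Var}R_s(G_{\alpha\beta})\le4\,\mathbb E\big[R_s(G_{\alpha,2\beta})-R_s(G_{2\alpha,\beta})\big]\le C\Lambda.\qquad∎$$

### 3.3 The law of a neighbour

Let $X\sim\gamma$. Given $X$, let $X'\sim\gamma(\cdot\mid X+\Omega_t)$, and put $W=X'-X$. The conditional mean of $X'$ is $m(X)$, and its conditional covariance is $I-\nabla^2q(X)$. The law $\nu$ of $X'$ has $\gamma$-density
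$$p(y)=\int_{y+\Omega_t}e^{u}\,d\gamma=\text{const}\cdot\int_{\Omega_t}e^{-v(y+w)}\,dw .$$
This function is even and log-concave, so $\nu$ is strongly log-concave. Its covariance is $\Sigma=I-A+\mathbb E\,mm^{\mathsf T}$.

As $m$ is odd, its Hermite expansion is $Ax$ plus terms of degree at least 3. Since $(\nabla^2q)^2\le\nabla^2q$, it follows that $A^2\le\mathbb E\,mm^{\mathsf T}\le A^2+\frac13(A-A^2)$. Consequently
$$\tfrac23(A-A^2)\le I-\Sigma\le A-A^2,\qquad\mathbb E\,mm^{\mathsf T}\le A,\qquad\mathbb E\,WW^{\mathsf T}\le2(I-A). \tag{6}$$

**Lemma 5.** *$\sup p$ is bounded by a finite nondecreasing function of $\tau$ alone.*

*Proof.* Let $e^\ell=p(0)=\sup p\ge1$. The function $s\mapsto\log\int p(e^{-s}y)\,d\gamma(y)$ is concave, because its second derivative has the form $\operatorname{Var}|Z|^2-2\mathbb E|Z|^2$ with $Z$ as in Lemma 2. At $0$ it vanishes and has derivative $\operatorname{tr}(I-\Sigma)\le\tau$. Thus
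$$\int p(y/T)\,d\gamma(y)\le T^\tau\qquad(T\ge1).$$

The symmetric convex set $U=\{p\ge1/2\}$ has $\nu(U)\ge1/2$, and so $\gamma(U)\ge e^{-\ell}/2$. Since $\Sigma\ge\frac34I$, the one-dimensional marginals of $\nu$ have densities at most $C$. Hence $U$ lies in no thin slab, and it contains a centred ball of radius $c$.

Gaussian concentration now gives $\gamma(T_0U)\ge1/2$ for $T_0=C\sqrt{1+\ell}$. By log-concavity, $p\ge e^{\ell-1}/2$ on $U/(1+\ell)$. Taking $T=(1+\ell)T_0$ yields $e^{\ell-1}/4\le(C(1+\ell)^{3/2})^\tau$, which bounds $\ell$. ∎

**Lemma 6.** *Let $\Pi=1_{\{\eta\le A\le1-\eta\}}$, $H=H_\eta(t)$, $\theta=\eta/28$ and $U=\{y:|\Pi y|^2\le(1-\eta/8)H\}$. Then*
$$\mathbb Ee^{\theta|\Pi X'|^2}\le2e^{\theta(1-\eta/6)H},\qquad\gamma(U)+\nu(U^c)\le3e^{-c\eta^2H}.$$

*Proof.* By (6), $\mathbb E|\Pi X'|^2\le(1-\eta/3)H$. With $\xi=(|\Pi X'|-\mathbb E|\Pi X'|)_+$, this gives
$$|\Pi X'|^2\le(1-\eta/6)H+(1+6/\eta)\xi^2.$$
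Concentration gives $\mathbb Ee^{\xi^2/4}\le2$, which proves the first bound. The second follows from Markov's inequality and the lower tail bound for a chi-squared variable. ∎

### 3.4 Counting intermediate directions

We first show that few eigenvalues can move from below $1/2$ to nearly $1$ within a bounded range of scales.

**Lemma 7.** *We have $\psi'(t)\le D_t+3\tau_t\le5\operatorname{tr}A_t$. Moreover, for $S\ge0$ and $0<\varepsilon\le1$ there is $\eta=\eta(S,\varepsilon)\le\varepsilon/3$ such that*
$$D_t\le D_s^\circ+\varepsilon\tau_t+H_\eta(t)\qquad(t-S\le s\le t).$$

*Proof.* Take $t=0$, $P=1_{\{A>1/2\}}$ and $D=\operatorname{tr}P$. By (2), $v\ge|x-m|^2/2$, that is, $q\le\langle m,x\rangle-|m|^2/2$. Hence
$$\mathbb Eq(G)\le\operatorname{tr}(A-A^2/2)\le D/2+\operatorname{tr}QA.$$
Since $q(Qx)\le q(x)-\langle m,Px\rangle+|Px|^2/2$, we get $\mathbb Eq(QG)\le\tau$. The convexity of $\Theta$, (3) and Jensen's inequality give $\frac12\log2\cdot\operatorname{tr}QA^\circ\le\tau$. Therefore $\psi'(0)\le D+3\tau$. Clearly $D\le2\operatorname{tr}A$ and $\tau\le\operatorname{tr}A$.

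Now put $L=e^{-s}\in[1,e^S]$ and $\widetilde W=L^{-1}PG+QG-QX$, with $G$ independent of $X$. The relative entropy of $(X,W)$ with respect to $(X,\widetilde W)$ equals
$$\mathbb E\big[u(X)-\tfrac12|PX'|^2+\tfrac12L^2|PW|^2\big]-D\log L .$$
By (6), $\mathbb E|PX'|^2\ge D-\tau$ and $\mathbb E|PW|^2\le2\tau$. The entropy is therefore at most
$$\psi(0)-D\log L+3L^2\tau\le\psi(s)+6L^2\tau,$$
where we used $\psi(0)-\psi(s)\le(D+3\tau)\log L$.

Let $\Pi'$ project onto the intersection of the spectral subspaces $\{A>1-\eta\}$ and $\{A_s^\circ\le1/2\}$. Its rank $k$ is at least $D-H_\eta-D_s^\circ$, and (6) gives $\mathbb E|\Pi'W|^2\le2\eta k$. For $g(w)=1_\Omega(w)e^{-|\Pi'w|^2/\eta}$, the Gibbs variational inequality gives
$$-\log\mathbb Eg(\widetilde W)\le\psi(s)+6L^2\tau+2k .$$

On the other hand, $\widetilde W$ is Gaussian with covariance at least $L^{-2}I$, and $\Pi'Z_s$ has covariance at least $\frac12I$ on the range of $\Pi'$. Anderson's inequality and (T3) give
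$$\mathbb Eg(\widetilde W)\le\mathbb Eg(G/L)=e^{-\psi(s)}\,\mathbb Ee^{-|\Pi'Z_s|^2/(\eta L^2)}\le e^{-\psi(s)}(C\eta L^2)^{k/2}.$$
Thus $k\big(\frac12\log\frac1{C\eta L^2}-2\big)\le6L^2\tau$. For $\eta$ small in terms of $S$ and $\varepsilon$, this forces $k\le\varepsilon\tau$. ∎

**Proposition 8.** (I) *For every $S\ge0$ there is $\eta=\eta(S)$ such that*
$$N(t-1)-N(s)\le C(\Lambda(s)+\Lambda(t))+H_\eta(t)\qquad(t-S\le s\le t).$$

(II) *For every integer $J\ge1$, every $a\ge a_0(J)$ and every $S\ge0$ there is $\eta=\eta(J,a,S)$ such that*
$$N(t-a)\le6H_\eta(t)+6N(t-S)+e^{-Ja}N(t).$$

*Proof.* (I) We have $D_s^\circ\le\psi'(s)+\tau_s^\circ$. Lemma 7 with $\varepsilon=1$ gives $\psi'(t)-\psi'(s)\le4\tau_t+\tau_s^\circ+H_\eta(t)$. Apply Lemma 4.

(II) Take $t=0$ and $L=e^{a-1}/6$. We suppress the nonlinear part of $m$ by a device of Méla [17].

Fix a finite signed measure $\sigma_0$ on $[0,1]$ whose first moment is $1$ and whose moments of orders $2,\dots,J$ vanish. Put $\lambda=L/\|\sigma_0\|$, which is at least $1$ for large $a$. Let $\sigma$ be $\lambda$ times the image of $\sigma_0$ under $\rho\mapsto\rho/\lambda$. Then $\|\sigma\|=L$, the first moment of $\sigma$ is $1$, and all higher moments are at most $C_Je^{-Ja}$ in modulus. Define
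$$\tilde m(x)=\int\mathbb E\,m\big(\rho x+\sqrt{1-\rho^2}\,G\big)\,d\sigma(\rho).$$
Since $x-m(x)\in\Omega$ for all $x$, we have $x-\tilde m(x)\in L\Omega$. The Hermite expansion and (6) give
$$\mathbb E|\tilde m(G)|^2\le\operatorname{tr}A^2+C_J^2e^{-2Ja}\operatorname{tr}A. \tag{7}$$

Next, $x+7L\Omega\supset\tilde m(x)+6L\Omega$, and $\gamma(y+6L\Omega)\ge e^{-|y|^2/2}\gamma(6L\Omega)$ for every $y$. Since $7/\sqrt2<5$,
$$\gamma(5L\Omega)\ge\mathbb E\,\gamma(G+7L\Omega)\ge e^{-\mathbb E|\tilde m(G)|^2/2}\,\gamma(6L\Omega).$$
By the convexity of $\psi$, this gives
$$N(-a)\le\psi'(1-a)\le3\,\mathbb E|\tilde m(G)|^2 .$$

Finally, apply Lemma 7 with $\varepsilon=e^{-2Ja}$, and use $D^\circ_{-S}\le2N(-S)$:
$$\operatorname{tr}A^2\le\eta\operatorname{tr}A+H_\eta+D\le2\varepsilon\operatorname{tr}A+2H_\eta+2N(-S).$$
Combine these bounds with (7) and (4), and take $a$ large. ∎

## 4. Proof of Theorem 1

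### Passage to infinite dimensions

We return to $\mathcal E$. For each $x$, the function $h\mapsto\gamma(B(x,h))$ is positive, strictly increasing and log-concave. In particular it is continuous, and spheres are null. Put $\psi(t)=\varphi(e^{-t})$, and define $N$ and $\Lambda$ by (1).

Let $\nu_h$ be the law of a point $X'$ drawn from $\gamma(\cdot\mid B(X,h))$. Then $\int\mathcal A_hf\,d\gamma=\int f\,d\nu_h$ for $f\ge0$, and
$$p_h(y):=\frac{d\nu_h}{d\gamma}(y)=\int_{B(y,h)}\frac{d\gamma(x)}{\gamma(B(x,h))}.$$
For $0<\delta<1$, define $h_\delta(x)$ by $\gamma(B(x,h_\delta(x)))=\delta$. Let $\nu^\delta$ be the law of $X'$ when the radius is $h_\delta(X)$.

Write $X=\sum g_ie_i$, where $(e_i)$ is an orthonormal basis of the Cameron–Martin space, and let $\pi_dX$ be the $d$-th partial sum. Measuring distances by $\|\pi_dx-\pi_dy\|$ gives the setting of Section 3, with
$$\Omega=\Big\{z\in\mathbb R^d:\Big\|\sum z_ie_i\Big\|\le1\Big\}.$$
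We call this the *$d$-th model*.

Since $\pi_dX\to X$ almost surely and spheres are null, the measures of balls converge as $d\to\infty$, at the origin and at almost every centre. Thus $\psi$, $N$ and $\Lambda$ converge pointwise. The densities of $(X,X')$ with respect to $\gamma\otimes\gamma$ converge almost everywhere. By Scheffé's lemma, $\nu_h$ and $\nu^\delta$ are total variation limits of their $d$-th versions. This remains true if the $d$-th model uses $\delta_d\to\delta$.

It follows that $\psi$ is convex, and that Proposition 8 holds in $\mathcal E$ with $H_\eta(t)$ defined as the lower limit of its $d$-th versions. Define the overlap
$$\omega(\nu)=\inf_U\,[\gamma(U)+\nu(U^c)].$$
It is continuous in total variation, so Lemma 6 gives
$$\omega(\nu_{e^{-t}})\le3e^{-c\eta^2H_\eta(t)}. \tag{8}$$

A second difference of $\psi$ is the integral of a tent function against the positive measure $\psi''$. Hence (SD) is equivalent to the boundedness of $\Lambda$, and it is unchanged if $2$ is replaced by $\sqrt2$. Also $N(t)\to\infty$, because $F(h)=O(h^d)$ for every $d$.

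### The equivalences

**(a) implies (b) and (c).** Lemmas 4 and 5 give $p_h\le C$ almost everywhere, uniformly in $h$. So the operators $\mathcal A_h$ are uniformly bounded on $L^1$. They converge on bounded Lipschitz functions, and (b) follows.

For (c) we follow Stone [2]. Condition on $X$ and on which sample points fall in $B(X,h_n)$. Jensen's inequality then gives
$$\mathbb E|\hat r_n(X)|^p\le\frac{K(0)}{K(1)}\int\mathbb E\big[|Y|^p\mid X=y\big]\,d\nu_{h_n}(y). \tag{9}$$
Under (SD) this is at most $C\,\mathbb E|Y|^p$. By linearity and density, it suffices to treat $Y=f(X)+\xi$, with $f$ bounded and Lipschitz, $\xi$ bounded, and $\mathbb E[\xi\mid X]=0$.

If the ball contains $j\ge1$ sample points, the conditional bias is $O(h_n)$ and the conditional variance is $O(1/j)$. By admissibility, $j\to\infty$ in probability. Bounded convergence proves (c).

**Each of (b) and (c) implies (a).** Write $X=\frac12(X+X_1)+\frac12(X-X_1)$. The two terms are independent, so Anderson's inequality gives
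$$\int_{B(0,h)}\gamma(B(x,h))\,d\gamma(x)=\mathbb P(\|X\|\le h,\ \|X-X_1\|\le h)\le F(\sqrt2h)F(h/\sqrt2).$$
By Cauchy–Schwarz,
$$p_h(0)\ge\frac{F(h)^2}{F(\sqrt2h)F(h/\sqrt2)}.$$
By Fatou's lemma, $p_h$ is lower semicontinuous. As $\gamma$ has full support, the essential supremum of $p_h$ is at least $p_h(0)$.

Suppose that (SD) fails. Then there are radii $\epsilon_j\to0$ and functions $f_j\ge0$ with $\int f_j\,d\gamma=1$ and $\int f_j\,d\nu_{\epsilon_j}\ge4^j$. The integrable function $f=\sum2^{-j}f_j$ violates (b).

Take $Y=f(X)$. For the fixed bandwidth $\epsilon_j$, the law of large numbers and Fatou's lemma give $\liminf_n\mathbb E\hat r_n(X)\ge2^jK(1)/K(0)$. A sequence $(h_n)$ that runs through $(\epsilon_j)$ slowly enough is admissible and violates (c). ∎

## 5. Proof of Theorem 2

The variables $V_i=\gamma(B(X,\|X_i-X\|))$ are i.i.d. uniform and independent of $X$. Given $X$ and the order statistic $V_{(k+1)}=\delta$, the $k$ nearest neighbours, taken in random order, are i.i.d. with law $\gamma(\cdot\mid B(X,h_\delta(X)))$. Thus, for bounded $g$,
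$$\mathbb E\,\frac1k\sum_{i\le k}g(X_{(i)})=\mathbb E\int g\,d\nu^{V_{(k+1)}}. \tag{10}$$

The radius now depends on $X$, so we need an estimate that is uniform in the radius. Work in the $d$-th model, rescaled so that the scale of interest is $t=0$. Write $N=N(0)$, $\Lambda=\Lambda(0)$ and $u^h=u_{-\log h}$, and take $P$ from Lemma 4. The function
$$\Phi^h(x)=u^h(x)-\psi(0)+N(h-1)-\tfrac12|Px|^2$$
is convex in $h$ by Prékopa's inequality. For $|h-1|\le\frac12$, it differs from $R_{-\log h}(x)$ by a quantity that is independent of $x$ and of size $O(\Lambda+N(h-1)^2)$.

The modulus of a convex function on an interval is at most three times its largest modulus at the endpoints and the midpoint. So Lemma 4 gives, for $w\le\frac12$ and $\alpha,\beta\in\{1,2\}$,
$$\mathbb E\sup_{|h-1|\le w}|\Phi^h(G_{\alpha\beta})|\le C(\Lambda+Nw^2). \tag{11}$$

### 5.1 Part (i)

Here constants may depend on $\sup\Lambda$. We claim that, for every $\zeta\ge2$ and all sufficiently small $\delta$,
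$$\nu^\delta(U)\le e^{\zeta^3}\gamma(U)+C/\zeta\qquad\text{for all Borel sets }U. \tag{12}$$

Choose $t$ with $\psi(t)+N(t)/2=\log(1/\delta)$. Pass to the $d$-th model with $d$ large, and rescale as above. For small $\delta$ we have $N\ge\zeta^4$, and
$$u^h(X)-\log(1/\delta)=-N(h-1)+\Phi^h(X)+\tfrac12(|PX|^2-N)+O(1).$$
By Lemma 4, $\mathbb E\big||PX|^2-N\big|\le C\sqrt N$. Take $w=\zeta/\sqrt N$ and $h=1\pm w$. Then (11) and Markov's inequality give
$$\mathbb P(|h_\delta(X)-1|>w)\le C/\zeta.$$

Put $h=h_\delta(X)$ and $\Xi=u^h(X)-u^h(X')$. On the event $|h-1|\le w$, convexity and (5) give
$$\mathbb E[\Xi\mid X]\le\langle m,X-m\rangle\le\Phi^h(X_{12})-\Phi^h(X_{21}),$$
where $m=\nabla u^h(X)$ and $X_{\alpha\beta}=\alpha PX+\beta QX$. On the same event, Lemmas 4 and 5 give $\mathbb E[e^{-\Xi}\mid X]=p_h(X)\le C$. Since $\Xi_+\le\Xi+e^{-\Xi}$, (11) yields
$$\mathbb E\big[\Xi_+;\,|h-1|\le w\big]\le C\zeta^2 .$$
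Therefore $\mathbb P(\Xi>\zeta^3)\le C/\zeta$.

If $\Xi\le\zeta^3$, then $\gamma(B(X',\|X-X'\|))\le e^{\zeta^3}\delta$. For a fixed value of $X'$, the set of values of $X$ satisfying this inequality has measure at most $e^{\zeta^3}\delta$. The joint density of $(X,X')$ is at most $1/\delta$. This proves (12) in the $d$-th model, and hence in $\mathcal E$.

Now write $r=f+g$, with $f$ Lipschitz and $|f|\le\|Y\|_\infty$. The contributions of $f$ and of the noise to the error tend to zero, since the neighbours approach $X$ and $k_n\to\infty$. By (10) and (12),
$$\limsup_n\mathbb E|\tilde r_n(X)-r(X)|\le(1+e^{\zeta^3})\|g\|_{L^1(\gamma)}+C\|Y\|_\infty/\zeta .$$
Let $\|g\|_{L^1(\gamma)}\to0$ and then $\zeta\to\infty$. ∎

### 5.2 Choosing bad scales

**Lemma 9.** *If (PG) holds and (SD) fails, there are $\eta,c>0$ and $t_j\to\infty$ such that $H_\eta(t_j)\to\infty$ and $H_\eta(t_j)\ge c\Lambda(t_j)$.*

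*Proof.* We use a simple form of Pólya peaks. Let $f>0$ be continuous and $0\le\alpha<\alpha'$. Suppose that $f(t)e^{-\alpha t}$ is unbounded and $f(t)e^{-\alpha't}\to0$. Then there are points $t$, with $t$ and $f(t)$ arbitrarily large, such that
$$f(t-s)\le e^{-\alpha s}f(t)\quad(0\le s\le t),\qquad f(t+s)\le e^{\alpha's}f(t)\quad(s\ge0).$$
To find them, take a large $T$ at which $f(t)e^{-\alpha t}$ attains its maximum over $[0,T]$, and then maximise $f(t)e^{-\alpha't}$ over $t\ge T$.

Let $\rho=\limsup_{t\to\infty}t^{-1}\log N(t)$. By (PG), $0\le\rho<\infty$.

*Case $\rho>0$.* Take peaks $t$ of $N$ with $\alpha=\rho/2$ and $\alpha'=2\rho$. Fix $J\ge2\rho+1$, then $a\ge\max(2,a_0(J))$, and then $S$ with $6e^{-\rho(S-a)/2}\le1/4$. Proposition 8(II) at $t+a$ gives $H_\eta(t+a)\ge N(t)/12$. Also $\Lambda(t+a)\le1+e^{2\rho(a+10)}N(t)$. The points $t+a$ are as required.

*Case $\rho=0$.* Now $\Lambda$ is unbounded and subexponential. Fix a large integer $\ell$, put $S=20\ell+11$, and take $\eta=\eta(2S)$ from Proposition 8(I). Take peaks $t$ of $\Lambda$ with $\alpha=0$ and $\alpha'=(\log2)/S$, so that $\Lambda\le2\Lambda(t)$ on $[t-S,t+S]$. Let $H^*$ be the supremum of $H_\eta$ on this interval. By (I),
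$$N(t+S-1)-N(t-S)\le C\Lambda(t)+H^* .$$

The intervals of length 20 centred at $t\pm20i$, $1\le i\le\ell$, do not overlap. So for some $i$, the points $t_\pm=t\pm20i$ satisfy
$$\Lambda(t_-)+\Lambda(t_+)\le2+(C\Lambda(t)+H^*)/\ell.$$
Applying (I) again,
$$\Lambda(t)-1\le N(t_+-1)-N(t_-)\le C\big(2+(C\Lambda(t)+H^*)/\ell\big)+H^* .$$
Here $C$ is absolute. For $\ell$ large enough we get $\Lambda(t)\le C'(1+H^*)$. Points of $[t-S,t+S]$ at which $H_\eta$ is nearly maximal are as required. ∎

By (8), $\omega(\nu_{e^{-t_j}})\to0$. We need the same conclusion for balls of fixed mass.

**Lemma 10.** *In the setting of Lemma 9, there are $\delta_j\to0$ with $\omega(\nu^{\delta_j})\to0$.*

*Proof.* Work in the $d$-th model, with $d$ large depending on $j$, and rescale $t_j$ to $0$. Constants may depend on those of Lemma 9, but not on $j$ or $d$. Take $\Pi,H,\theta,U$ from Lemma 6, so that $\Lambda\le CH$ and $H\to\infty$. Put
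$$\bar N=N+H,\qquad w=\tfrac12(H/\bar N)^{1/2},\qquad\kappa=H^{-1/4}.$$

*Locating the radius.* We have $\operatorname{tr}A\ge\eta H$, and Lemma 7 gives $5\operatorname{tr}A\ge N-\Lambda$. Hence $\operatorname{tr}A\ge c\bar N$. Differentiating under the integral,
$$-\partial_h\mathbb Eu^h(X)\big|_{h=1}=d-\mathbb E\langle X',W\rangle=\operatorname{tr}A+\operatorname{tr}(I-\Sigma)\ge c\bar N .$$
By convexity, the same lower bound on the slope holds for all $h\le1$. For $h\in[\frac12,1]$, the Poincaré inequality, (6) and (4) give $\operatorname{Var}u^h(X)\le5N(1)\le C\bar N$.

Define $\delta$ by $\log(1/\delta)=\mathbb Eu^{1-\kappa w/2}(X)$. This number differs from the means at $h=1$ and at $h=1-\kappa w$ by at least $cH^{1/4}\bar N^{1/2}$. By Chebyshev's inequality, $h_\delta(X)\in[1-\kappa w,1]$ with probability tending to one.

*Transferring Lemma 6.* Let
$$\bar u^h(x)=-\log\int_{x+h\Omega}e^{\theta|\Pi y|^2}d\gamma(y),\qquad f^h=u^h-\bar u^h\ge0 .$$
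Thus $f^h(x)=\log\mathbb E[e^{\theta|\Pi X'|^2}\mid X=x]$ at radius $h$. Since $\theta<1/2$, both $u^h$ and $\bar u^h$ are convex in $h$. For $h=1-\lambda w$ with $0\le\lambda\le\kappa$, we therefore have
$$u^h\le u^1+\lambda(u^{1-w}-u^1),\qquad\bar u^h\ge\bar u^1+\lambda(\bar u^1-\bar u^{1+w}).$$
Subtracting, and using $f^{1+w}\ge0$,
$$f^h\le(1+\kappa)f^1+\kappa\,(u^{1-w}-2u^1+u^{1+w}).$$

By (11), the nonnegative second difference on the right has mean at most $CH$. By Lemma 6, $f^1(X)\le\theta(1-\eta/7)H$ with probability tending to one. Hence
$$f^{h_\delta(X)}(X)\le\theta(1-\eta/7)H+o_{\mathbb P}(H).$$
The conditional Markov inequality gives $\nu^\delta(U^c)\to0$, and we also have $\gamma(U)\to0$.

For fixed $j$, (4) keeps $\delta$ bounded away from zero as $d\to\infty$. Let $\delta_j\le F(e^{-t_j})$ be a subsequential limit, and pass to the limit in total variation. ∎

### 5.3 Part (ii)

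Pass to a subsequence along which both overlaps are summable. Taking unions of nearly optimal sets, and discarding finitely many indices, we find Borel sets $U_j$ with
$$\sum_j\gamma(U_j)<\varepsilon,\qquad\nu_{e^{-t_j}}(U_j^c)+\nu^{\delta_j}(U_j^c)\to0.$$
Let $M$ be a compact set disjoint from $\bigcup U_j$ with $\gamma(M)>1-\varepsilon$.

The first assertion holds because $\nu_{e^{-t_j}}(M)\to0$. The second follows from (9), if $(h_n)$ runs slowly through $(e^{-t_j})$.

For the third, let $n_j$ be the first $n$ with $k_n/n\le0.8\,\delta_j$. Since $k_n$ is nondecreasing, $k_{n_j}/n_j\sim0.8\,\delta_j$. At sample size $n_j$, the variable $V_{(k_{n_j}+1)}$ therefore lies in $[\delta_j/2,\delta_j]$ with probability tending to one. For $\delta$ in this interval, $\nu^\delta\le2\nu^{\delta_j}$. Now apply (10) with $g=1_M$. ∎

## 6. Proof of Theorem 3

**Every small scale is bad.** Convexity gives $(\psi(t)-\psi(t-s))/s\le N(t)\le\psi(t+1)$ for $s>0$. Taking $s$ large and fixed shows that $N\asymp\psi$. Hence there is $C$ such that, for each fixed $s$ and all large $t$,
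$$C^{-1}e^{-\beta s}\le N(t-s)/N(t)\le Ce^{-\beta s}.$$
In Proposition 8(II), take $J\ge\beta+1$, then $a$ large, and then $S$ large. This gives $H_\eta(t)\ge c\psi(t)$ for a fixed $\eta$ and all large $t$. By (8), for all small $h$ there are Borel sets $U_h$ with
$$\gamma(U_h)+\nu_h(U_h^c)\le e^{-c\varphi(h)}.$$

**The set $M$.** Put $\epsilon_j=j^{-1/(\beta+2)}$, so that $\sum_je^{-c\varphi(\epsilon_j)/2}<\infty$. For $j_0$ large, choose a compact set $M$ disjoint from $\bigcup_{j\ge j_0}U_{\epsilon_j}$ with $\gamma(M)>1-\varepsilon$. By Markov's inequality and Borel–Cantelli, for almost every $x$ and all large $j$,
$$\mathcal A_{\epsilon_j}1_M(x)\le e^{-c\varphi(\epsilon_j)/2}.$$

It remains to fill the gaps between these radii. Let $u^h(x)=-\log\gamma(B(x,h))$. By (4) and Fatou's lemma, $\mathbb Eu^h(X)=O(h^{-\beta-1/2})$. Borel–Cantelli at dyadic radii gives $u^h(x)=O(h^{-\beta-1})$ for almost every $x$. By convexity in $h$,
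$$u^{\epsilon_{j+1}}(x)-u^{\epsilon_j}(x)\le\frac{2(\epsilon_j-\epsilon_{j+1})}{\epsilon_j}\,u^{\epsilon_j/2}(x)=O(\epsilon_j).$$
So for large $j$ and $h\in[\epsilon_{j+1},\epsilon_j]$, we have $\mathcal A_h1_M(x)\le2\mathcal A_{\epsilon_j}1_M(x)$ and $\varphi(h)\asymp\varphi(\epsilon_j)$. This proves the density bound, with a smaller $c$.

**Arbitrary tuning.** Fix a point $x$ at which $M$ has density zero, and put $V_i=\gamma(B(x,\|X_i-x\|))$. Let $b(s_0)$ be the supremum of the relative measure of $M$ over the balls about $x$ of mass at most $s_0$. Then $b(s_0)\to0$ as $s_0\to0$.

By Daniels' inequality [18], an empirical distribution function is everywhere at most $T$ times the true one, with probability at least $1-1/T$. Apply this to the variables equal to $V_i$ if $X_i\in M$ and to $2$ otherwise. With probability at least $1-1/T$,
$$\#\{i\le n:X_i\in M,\ V_i\le s\}\le T\,b(s_0)\,ns\qquad\text{for all }s\le s_0.$$

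The variables $\max_knV_{(k)}/k$ are tight, by the exponential representation of uniform order statistics. When this maximum is also at most $T$, the proportion of the $k$ nearest neighbours lying in $M$ is at most $T^2b(s_0)$, simultaneously for all $1\le k\le s_0n/T$.

Let $n\to\infty$, then $s_0\to0$, then $T\to\infty$, integrating over $x$. This shows that $\tilde r_n(X)\to0$ in probability for every data-dependent $k_n=o_{\mathbb P}(n)$.

Finally, if $h_n\to0$ in probability, the ball $B(X,h_n)$ contains $o_{\mathbb P}(n)$ sample points. The estimate $\hat r_n(X)$ is either zero or at most $K(0)/K(1)$ times their average response. So it too tends to zero in probability. ∎
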